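\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools,array}
\usepackage[margin=1.12in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}

\title[An elementary proof of the Koumandos--Ruscheweyh conjecture]
{An elementary proof of the Koumandos--Ruscheweyh conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Koumandos--Ruscheweyh conjecture, recently
settled by Ma with computer assistance. Let $0<\rho\leq1$ and let
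$s_n^\mu$ be the $n$th partial sum of $(1-z)^{-\mu}$. The theorem says
that $|\arg((1-z)^\rho s_n^\mu(z))|<\rho\pi/2$ in the unit disk for all
$n$ exactly when $\mu$ does not exceed the root of
$\int_0^{(1+\rho)\pi}t^{\mu-1}\sin(t-\rho\pi)\dd t=0$.
We write the boundary values as a single oscillatory integral and
estimate its first minimum by interpolating between degree zero and the
limit of infinite degree. The argument treats all $0<\rho<1$ and all
positive degrees at once, and it involves no numerical computation.
\end{abstract}
\maketitle

\section{Introduction and main result}

Let $\D$ be the open unit disk. For $\mu>0$, the Taylor coefficients and
partial sums of $(1-z)^{-\mu}$ are
\[
 a_k(\mu)=\frac{(\mu)_k}{k!}=\frac{\mu(\mu+1)\cdots(\mu+k-1)}{k!},
 \qquad s_n^\mu(z)=\sum_{k=0}^n a_k(\mu)z^k,
\]
with $a_0(\mu)=1$. Powers always have their principal values.
Given $0<\rho\leq1$, set
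\begin{equation}\label{eq:I}
 I(\mu,\rho)=\int_0^{(1+\rho)\pi}t^{\mu-1}\sin(t-\rho\pi)\dd t .
\end{equation}
As a function of $\mu>0$, this integral vanishes at exactly one point
$\nu(\rho)$, and $\nu(\rho)\leq1$; see Lemma~\ref{lem:root}.

The conjecture of Koumandos and Ruscheweyh \cite{KR} asserts that the
subordination
\begin{equation}\label{eq:strong}
 (1-z)^\rho s_n^\mu(z)\prec\left(\frac{1+z}{1-z}\right)^\rho
\end{equation}
is valid for all $n$ when $0<\mu\leq\nu(\rho)$, and that this range
cannot be enlarged. Both sides equal $1$ at the origin, and the function
on the right is univalent with image $\{w\neq0:|\arg w|<\rho\pi/2\}$.
So \eqref{eq:strong} means that the left side maps $\D$ into this sector.

The problem grew out of the subordination
$(1-z)^\mu s_n^\mu\prec(1-z)^\mu$, $0<\mu\leq1$, of Ruscheweyh and
Salinas \cite{RS}. The conjecture was proved for $\rho=1/2$ in \cite{KR},
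for $\rho=1/4$ by Koumandos and Lamprecht \cite{KL}, and for $\rho$ near
$1/3$ by Sangal and Swaminathan \cite{SS}, who also record Lamprecht's
solution for $\rho=1/5$. Ma \cite{Ma} proved it in full. These papers
compare $a_k(\mu)$ with $k^{\mu-1}/\Gamma(\mu)$, bound the errors for
large $n$, and treat small $n$ separately. In \cite{Ma} the parameter
interval is split into three ranges, degrees up to $63$ are checked
individually, and the resulting inequalities are certified by ball
arithmetic on more than $200{,}000$ cells. Our purpose is to prove the
same result, \cite[Theorem~1.1]{Ma}, by hand.

\begin{theorem}\label{thm:main}
Fix $0<\rho\leq1$. If $0<\mu\leq\nu(\rho)$, then \eqref{eq:strong} holds
for all $n\geq0$; that is,
\[
 \left|\arg\bigl((1-z)^\rho s_n^\mu(z)\bigr)\right|<\frac{\rho\pi}2
 \qquad(n\geq0,\ z\in\D).
\]
If $\mu>\nu(\rho)$, this inequality fails for some $n$ and some
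$z\in\D$.
\end{theorem}

\subsection{Consequences of the main theorem}

The weaker conjecture of \cite{KR}, also established in \cite{Ma},
follows at once.

\begin{corollary}\label{cor:weak}
Let $0<\rho\leq1$ and $\mu>0$. Then
$\Re\bigl((1-z)^{2\rho-1}s_n^\mu(z)\bigr)>0$ for all $n\geq0$ and
$z\in\D$ if and only if $\mu\leq\nu(\rho)$.
\end{corollary}

The applications to starlike functions and Gegenbauer sums in \cite{Ma}
depend on computation only through Theorem~\ref{thm:main}, so they too
become independent of it.

\subsection{Structure of the proof}

The theorem reduces to the inequality
\[
 \sum_{k=0}^n a_k(\nu)\sin\bigl(\rho\pi-(2k+\rho)\phi\bigr)\geq0
 \qquad(0<\phi<\pi),\qquad \nu=\nu(\rho).
\]
This sum is a positive multiple of the value at $x=\phi$ of
\[
 \int_0^x(\sin t)^{\nu-1}\sin(\beta-Nt)\dd t,
 \qquad N=2n+1+\nu,\quad \beta=\rho\pi+(\nu-\rho)\phi .
\]
We freeze $\beta$ and let $x$ vary. The first minimum in $x$, suitably
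scaled, vanishes in two extreme cases: for $\phi=0$ and $n\to\infty$ by
the definition of $\nu$, and for $\phi=\pi$ and $n=0$ by explicit
integration. Interpolating between them, we bound it below by a positive
multiple of $\phi-\kappa^2\pi$, where $\kappa=(1+\nu)/N$. For $0<\rho<1$
and $n\geq1$ the angles are then divided as follows:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c}
\text{angle range}&\text{reason for positivity}\\ \hline
0<\phi\leq\kappa^2\pi&\text{comparison with degree }0\\
\kappa^2\pi<\phi\leq\pi-\frac{\pi}{2n+1+\rho}
   &\text{the first minimum is the lowest, and is positive}\\
\pi-\frac{\pi}{2n+1+\rho}<\phi<\pi&\text{every term is positive.}
\end{array}
\]

The new steps are Proposition~\ref{prop:comparison} and the estimates of
Section~\ref{sec:estimates}. The boundary reduction is the standard one
\cite{KR,KL,SS,Ma}. The uniqueness of the root, the bound $\nu<2\rho$ and
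the use of a scaling limit for sharpness follow the same lines as in
\cite{Ma}. All of these are proved below.

\section{Boundary reduction and an exact integral}

\subsection{The boundary sum}

Fix $0<\rho\leq1$, and put
\[
 F(z)=(1-z)^\rho s_n^\mu(z),\qquad
 T_n(\mu,\theta)=\sum_{k=0}^n a_k(\mu)\sin\bigl((2k+\rho)\theta\bigr).
\]
Since $1-e^{2\ii\theta}=2\sin\theta\,e^{\ii(\theta-\pi/2)}$, we have
\begin{equation}\label{eq:rot}
 \Im\bigl(e^{\ii\rho\pi/2}F(e^{2\ii\theta})\bigr)
   =(2\sin\theta)^\rho\,T_n(\mu,\theta),\qquad 0<\theta<\pi .
\end{equation}

\begin{lemma}\label{lem:boundary}
Let $0<\mu\leq\lambda$, and suppose that $T_j(\lambda,\theta)\geq0$ for
all $j\geq0$ and $0<\theta<\pi$. Then \eqref{eq:strong} holds for all
$n\geq0$.
\end{lemma}

\begin{proof}
The ratios $r_k=a_k(\mu)/a_k(\lambda)$ are positive and nonincreasing.
Summation by parts therefore gives
\[
 T_n(\mu,\theta)=r_nT_n(\lambda,\theta)
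    +\sum_{j<n}(r_j-r_{j+1})T_j(\lambda,\theta)\geq0 .
\]
The harmonic function $\Im(e^{\ii\rho\pi/2}F)$ is continuous on
$\overline\D$, nonnegative on the circle by \eqref{eq:rot}, and positive
at $0$. Hence it is positive in $\D$. Applying this at $z$ and at
$\bar z$, and using $F(\bar z)=\overline{F(z)}$, we obtain
\[
 \cos(\rho\pi/2)\,|\Im F(z)|<\sin(\rho\pi/2)\,\Re F(z).
\]
This is the inequality $|\arg F(z)|<\rho\pi/2$.
\end{proof}

\subsection{An integral for the finite sum}

For $\mu>0$, $n\geq0$, $\beta\in\R$ and $0\leq x\leq\pi$ we write
\begin{equation}\label{eq:notation}
 N=2n+1+\mu,\qquad \kappa=\frac{1+\mu}N,\qquad
 J_n(\beta,x)=\int_0^x(\sin t)^{\mu-1}\sin(\beta-Nt)\dd t .
\end{equation}
The next lemma is the classical expression of $(1-z)^\mu s_n^\mu(z)$ as
an incomplete beta integral, with the path of integration taken along the
unit circle.

\begin{lemma}\label{lem:integral}
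With the notation \eqref{eq:notation},
\begin{equation}\label{eq:integral}
 (\sin x)^\mu\sum_{k=0}^n a_k(\mu)\sin\bigl(\beta-(2k+\mu)x\bigr)
   =(n+\mu)a_n(\mu)\,J_n(\beta,x).
\end{equation}
In particular,
\begin{equation}\label{eq:zero}
 J_0(\beta,x)=\mu^{-1}(\sin x)^\mu\sin(\beta-\mu x).
\end{equation}
\end{lemma}

\begin{proof}
Write $a_k=a_k(\mu)$. Since
$\mu\cos x+\ii(2k+\mu)\sin x=(k+\mu)e^{\ii x}-ke^{-\ii x}$, the
derivative of $(\sin x)^\mu\sum_{k=0}^n a_ke^{\ii(2k+\mu)x}$ on $(0,\pi)$
is
\[
 (\sin x)^{\mu-1}\sum_{k=0}^n
 \Bigl((k+\mu)a_ke^{\ii(2k+1+\mu)x}-ka_ke^{\ii(2k-1+\mu)x}\Bigr).
\]
As $(k+\mu)a_k=(k+1)a_{k+1}$, the sum telescopes to
$(n+\mu)a_ne^{\ii Nx}$. Integrate from $0$, multiply by
$-e^{-\ii\beta}$, and take imaginary parts.
\end{proof}

\section{A comparison with degree zero and the critical root}

\subsection{The first minimum and its limit}

For $0<\beta\leq\pi$ define
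\[
 H(\beta,y)=\int_0^y u^{\mu-1}\sin(\beta-u)\dd u,\qquad
 \Psi(\beta)=H(\beta,\beta+\pi)=-I(\mu,\beta/\pi).
\]
The integrand is negative on $(\beta,\beta+\pi)$ and positive on
$(\beta+\pi,\beta+2\pi)$, so
\begin{equation}\label{eq:Hmin}
 H(\beta,y)\geq\Psi(\beta)\qquad(\beta\leq y\leq\beta+2\pi).
\end{equation}
For $0<\mu<1$ and $0<\beta\leq\mu\pi$, the point $(\beta+\pi)/N$ lies in
$(0,\pi]$, and it is the first local minimum of $J_n(\beta,\cdot)$ in
that interval. The analogue of $\Psi$ in degree $n$ is
\begin{equation}\label{eq:Psin}
 \Psi_n(\beta)=N^\mu J_n\Bigl(\beta,\frac{\beta+\pi}N\Bigr)
   =\int_0^{\beta+\pi}\Bigl(N\sin\frac uN\Bigr)^{\mu-1}
       \sin(\beta-u)\dd u .
\end{equation}
We bound the difference $\Psi-\Psi_n$ in terms of a value of $\Psi$
itself. This is the reason that no numerical constants are needed.

\begin{proposition}\label{prop:comparison}
Let $0<\mu<1$. Then $\Psi(\mu\pi)>0$, and
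\begin{equation}\label{eq:comparison}
 \Psi(\beta)-\Psi_n(\beta)\leq\kappa^2\,\Psi(\mu\pi)
 \qquad(n\geq0,\ 0<\beta\leq\mu\pi).
\end{equation}
\end{proposition}

\begin{proof}
Euler's product for the sine and the binomial series give
\[
 \Bigl(\frac t{\sin t}\Bigr)^{1-\mu}
  =\prod_{m\geq1}\Bigl(1-\frac{t^2}{m^2\pi^2}\Bigr)^{-(1-\mu)}
  =1+\sum_{j\geq1}c_jt^{2j}\qquad(|t|<\pi),
\]
with every $c_j>0$. Insert this expansion, with $t=u/N$, in
\eqref{eq:Psin}. Its partial sums, multiplied by $u^{\mu-1}$, are
dominated by $(N\sin(u/N))^{\mu-1}$, which is integrable on $(0,N\pi)$.
We may thus integrate term by term:
\begin{equation}\label{eq:series}
 \Psi(\beta)-\Psi_n(\beta)=\sum_{j\geq1}\frac{c_jM_j(\beta)}{N^{2j}},
 \qquad
 M_j(\beta)=\int_0^{\beta+\pi}u^{2j+\mu-1}\sin(u-\beta)\dd u .
\end{equation}
The substitution $u=\beta+\pi-v$ and one integration by parts yield
\[
 M_j(\beta)=(2j+\mu-1)\int_0^{\beta+\pi}
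        (\beta+\pi-v)^{2j+\mu-2}(1-\cos v)\dd v .
\]
The exponent $2j+\mu-2$ is positive. Hence $M_j(\beta)$ is positive and
increases with $\beta$.

By \eqref{eq:zero}, $\Psi_0(\mu\pi)=(1+\mu)^\mu J_0(\mu\pi,\pi)=0$. So
the case $n=0$, $\beta=\mu\pi$ of \eqref{eq:series} reads
\[
 \Psi(\mu\pi)=\sum_{j\geq1}\frac{c_jM_j(\mu\pi)}{(1+\mu)^{2j}}>0 .
\]
Since $M_j(\beta)\leq M_j(\mu\pi)$ and
$N^{-2j}=\kappa^{2j}(1+\mu)^{-2j}\leq\kappa^2(1+\mu)^{-2j}$, a termwise
comparison of this series with \eqref{eq:series} proves
\eqref{eq:comparison}.
\end{proof}

\subsection{Existence and bounds of the root}

\begin{lemma}\label{lem:root}
For $0<\rho\leq1$, the function $I(\cdot,\rho)$ has exactly one zero
$\nu=\nu(\rho)$ in $(0,\infty)$, and $I(\mu,\rho)>0$ for $\mu>\nu$.
Moreover $\nu(1)=1$, and
\begin{equation}\label{eq:rootbounds}
 \rho<\nu<\min\{1,2\rho\}\qquad(0<\rho<1).
\end{equation}
\end{lemma}

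\begin{proof}
The function $(\rho\pi)^{1-\mu}I(\mu,\rho)$ has $\mu$-derivative
\[
 \int_0^{(1+\rho)\pi}\Bigl(\frac t{\rho\pi}\Bigr)^{\mu-1}
    \log\Bigl(\frac t{\rho\pi}\Bigr)\sin(t-\rho\pi)\dd t,
\]
which is positive because the last two factors have the same sign. So
this function is strictly increasing. Next, $I(1,\rho)=1+\cos(\rho\pi)$,
which gives $\nu(1)=1$. If $\rho<1$, then $I(1,\rho)>0$, while
$I(\rho,\rho)<0$ by the first assertion of
Proposition~\ref{prop:comparison} with $\mu=\rho$. Thus the zero exists
and lies in $(\rho,1)$.

For the remaining bound we use the classical formula
$\int_0^\infty u^{\nu-1}e^{\ii u}\dd u=\Gamma(\nu)e^{\ii\nu\pi/2}$, valid
for $0<\nu<1$ \cite[\S5.9]{DLMF}. Together with $I(\nu,\rho)=0$ it gives
\[
 \Gamma(\nu)\sin\Bigl(\rho\pi-\frac{\nu\pi}2\Bigr)
  =\int_0^\infty u^{\nu-1}\sin(\rho\pi-u)\dd u
  =\int_0^\infty\bigl(v+(1+\rho)\pi\bigr)^{\nu-1}\sin v\dd v .
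\]
The last integral is positive, since its weight decreases strictly to
$0$. As $|\rho-\nu/2|<1$, it follows that $\rho>\nu/2$.
\end{proof}

\section{Three estimates valid for all degrees}\label{sec:estimates}

In this section $0<\mu<1$ and $n\geq1$. Then $N\geq3+\mu>2(1+\mu)$, so
$\kappa<1/2$.

\subsection{The first minimum}

\begin{proposition}\label{prop:first}
Let $0<\rho<1$, $\mu=\nu(\rho)$, $0<\phi<\pi$ and
$\beta=\rho\pi+(\mu-\rho)\phi$. Then
\[
 \Psi_n(\beta)\geq\Bigl(\frac\phi\pi-\kappa^2\Bigr)\Psi(\mu\pi).
\]
In particular, $\Psi_n(\beta)>0$ when $\phi>\kappa^2\pi$.
\end{proposition}

\begin{proof}
Put $\sigma=\mu-\rho$. By \eqref{eq:rootbounds}, $0<\sigma<1$ and
$\rho\pi<\beta<\mu\pi<\pi$. Multiply the identity
\[
 \sin(\sigma\pi)\sin(\beta-u)
  =\sin\bigl(\sigma(\pi-\phi)\bigr)\sin(\rho\pi-u)
    +\sin(\sigma\phi)\sin(\mu\pi-u)
\]
by $u^{\mu-1}$ and integrate over $(0,\beta+\pi)$. This gives
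\[
 \sin(\sigma\pi)\Psi(\beta)
  =\sin\bigl(\sigma(\pi-\phi)\bigr)H(\rho\pi,\beta+\pi)
    +\sin(\sigma\phi)H(\mu\pi,\beta+\pi),
\]
where the three sines are positive. Since $\pi<\beta+\pi<2\pi$,
\eqref{eq:Hmin} applies to both values of $H$. The first is at least
$\Psi(\rho\pi)=-I(\mu,\rho)=0$, and the second is at least
$\Psi(\mu\pi)>0$. By concavity of the sine on $[0,\pi]$,
\[
 \Psi(\beta)\geq\frac{\sin(\sigma\phi)}{\sin(\sigma\pi)}\Psi(\mu\pi)
   \geq\frac\phi\pi\,\Psi(\mu\pi).
\]
Now apply \eqref{eq:comparison}.
\end{proof}

\subsection{The later minima}

\begin{lemma}\label{lem:later}
If $0<\beta\leq\mu\pi$ and $\Psi_n(\beta)>0$, then $J_n(\beta,x)>0$ for
$0<x\leq(\beta+2n\pi)/N$.
\end{lemma}

\begin{proof}
Let $x_m=(\beta+m\pi)/N$. The function $J_n(\beta,\cdot)$ starts at $0$
and increases strictly on $[0,x_0]$. It then decreases on $[x_0,x_1]$,
increases on $[x_1,x_2]$, and so on. By hypothesis it is positive at
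$x_1$. It is therefore enough to show that
$J_n(\beta,x_{2j-1})\geq J_n(\beta,x_1)$ for $1\leq j\leq n$.

Put $b=x_1$ and $c=x_{2j-1}$. Then $N(c-b)$ is a multiple of $2\pi$, and
\[
 b+c=\frac{2\beta+2j\pi}N\leq\frac{2\mu+2n}{2n+1+\mu}\,\pi<\pi .
\]
Let $w(t)=(\sin t)^{\mu-1}$. We have $\sin(\beta-Nt)=\sin(N(t-b))$.
Integrating by parts, and then averaging with the reflection
$t\mapsto b+c-t$, we find
\begin{align*}
 J_n(\beta,c)-J_n(\beta,b)
 &=-\frac1N\int_b^c w'(t)\bigl[1-\cos(N(t-b))\bigr]\dd t\\
 &=-\frac1{2N}\int_b^c\bigl[w'(t)+w'(b+c-t)\bigr]
        \bigl[1-\cos(N(t-b))\bigr]\dd t .
\end{align*}
The weight $w$ is log-convex, hence convex, on $(0,\pi)$, and it is
symmetric about $\pi/2$. Consequently
$w'(b+c-t)\leq w'(\pi-t)=-w'(t)$, and the difference is nonnegative.
\end{proof}

\subsection{Small angles}

\begin{lemma}\label{lem:small}
If $\mu\pi/2<\beta<\pi$, then $J_n(\beta,x)>0$ for
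$0<x\leq\kappa^2\pi$.
\end{lemma}

\begin{proof}
Put $y=x/\kappa$, so that $0<y\leq\kappa\pi<\pi/2$. By \eqref{eq:zero},
the function $G(s)=J_0(\beta,s)$ vanishes at $0$ and is positive on
$(0,y]$. The function $g(s)=(\sin s/\sin(\kappa s))^{1-\mu}$ is positive
and bounded there. It is decreasing, because $s\cot s$ decreases and
\[
 \frac{sg'(s)}{g(s)}=(1-\mu)\bigl(s\cot s-\kappa s\cot(\kappa s)\bigr)<0 .
\]
Since $N\kappa=1+\mu$, the substitution $t=\kappa s$ in
\eqref{eq:notation} gives
\[
 \frac{J_n(\beta,x)}\kappa=\int_0^y g(s)G'(s)\dd s
   =g(y)G(y)-\int_0^y g'(s)G(s)\dd s>0 .\qedhere
\]
\end{proof}

\section{Completion of the proof and sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the first assertion, Lemma~\ref{lem:boundary} shows that it suffices
to prove $T_n(\mu,\theta)\geq0$ on $(0,\pi)$ for $\mu=\nu(\rho)$. If
$n=0$, the sum is $\sin(\rho\theta)$. If $\rho=1$, then $\mu=1$ and the
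sum is $\sin^2((n+1)\theta)/\sin\theta$. So let $0<\rho<1$ and $n\geq1$,
and put
\[
 \phi=\pi-\theta,\qquad \beta=\rho\pi+(\mu-\rho)\phi .
\]
By \eqref{eq:rootbounds}, $\mu\pi/2<\rho\pi<\beta<\mu\pi<\pi$. Moreover
\[
 \sin\bigl((2k+\rho)\theta\bigr)=\sin\bigl(\rho\pi-(2k+\rho)\phi\bigr)
   =\sin\bigl(\beta-(2k+\mu)\phi\bigr),
\]
so $T_n(\mu,\theta)$ has the sign of $J_n(\beta,\phi)$ by
Lemma~\ref{lem:integral}.

If $(2n+1+\rho)\theta<\pi$, every term of $T_n(\mu,\theta)$ is positive.
Otherwise $(2n+1+\rho)\phi\leq(2n+\rho)\pi$, which is the same as
$N\phi\leq\beta+2n\pi$. In that case $J_n(\beta,\phi)>0$ by
Lemma~\ref{lem:small} if $\phi\leq\kappa^2\pi$, and by
Proposition~\ref{prop:first} and Lemma~\ref{lem:later} if
$\phi>\kappa^2\pi$. This proves the first assertion.

For sharpness, let $0<\rho\leq1$ and $\mu>\nu(\rho)$; values $\mu>1$ are
allowed. Fix $\gamma\in\R$, and put $\phi_n=(1+\rho)\pi/N$ and
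$\beta_n=\rho\pi+(\mu-\gamma)\phi_n$. As $n\to\infty$, we have
$\beta_n\to\rho\pi$, and $N\sin(u/N)/u\to1$ uniformly for
$0<u\leq2\pi$. Hence
\[
 N^\mu J_n(\beta_n,\phi_n)
  =\int_0^{(1+\rho)\pi}\Bigl(N\sin\frac uN\Bigr)^{\mu-1}
       \sin(\beta_n-u)\dd u
  \longrightarrow-I(\mu,\rho),
\]
and the limit is negative by Lemma~\ref{lem:root}. By
Lemma~\ref{lem:integral},
\begin{equation}\label{eq:sharp}
 \sum_{k=0}^n a_k(\mu)\sin\bigl(\rho\pi-(2k+\gamma)\phi_n\bigr)<0
 \qquad\text{for all large }n .
\end{equation}
With $\gamma=\rho$ this says that $T_n(\mu,\pi-\phi_n)<0$. By
\eqref{eq:rot} and continuity, $\Im(e^{\ii\rho\pi/2}F(z))<0$ at some
$z\in\D$. For this $z$, the value $F(z)$ lies outside the sector
$|\arg w|<\rho\pi/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
If $\mu\leq\nu(\rho)$, write
$(1-z)^{2\rho-1}s_n^\mu(z)=(1-z)^{\rho-1}F(z)$. The argument of the first
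factor is at most $(1-\rho)\pi/2$ in absolute value, and
$|\arg F(z)|<\rho\pi/2$. So the product has positive real part.

Conversely, at $z=e^{2\ii\phi}$ with $0<\phi<\pi$, the real part in
question equals
\[
 (2\sin\phi)^{2\rho-1}\sum_{k=0}^n a_k(\mu)
      \sin\bigl(\rho\pi-(2k+2\rho-1)\phi\bigr).
\]
If $\mu>\nu(\rho)$, then \eqref{eq:sharp} with $\gamma=2\rho-1$ makes it
negative at $\phi=\phi_n$ for large $n$, and therefore at nearby points
of $\D$.
\end{proof}

\end{document}
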